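\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\I}{\mathds{1}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\PPAD}{\mathrm{PPAD}}
\newcommand{\FIXP}{\mathrm{FIXP}}
\newcommand{\reg}[1]{\mathsf{#1}}

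\title{The complexity of exact and constant-error\\ quantum Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bostanci and Watrous showed that approximating a Nash equilibrium of a quantum
game is $\PPAD$-complete, just as it is for classical games. We determine the
complexity of the exact problem: it is $\FIXP$-complete. Containment holds for
any number of players and rounds. Hardness holds for two non-interactive
players, one entirely classical and the other classical apart from one qubit,
although exact equilibria of classical two-player games can be found in
$\PPAD$. We also show, using the recently announced PCP theorem for $\PPAD$,
that constant-error approximation is $\PPAD$-complete for a class of two-player
quantum games whose classical counterpart has a quasi-polynomial time
approximation scheme.
\end{abstract}

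\section{Introduction}

In a quantum game, players exchange quantum information with a referee, whose
final measurement decides what each of them is paid. This paper asks how hard
it is to find an equilibrium of such a game, and whether the answer ever
differs from the classical one.

The subject goes back to Meyer \cite{Meyer} and to Eisert, Wilkens, and
Lewenstein \cite{EWL}. Bostanci and Watrous \cite{BW} considered a general
model with any number of players and rounds. They proved that an
$\varepsilon$-approximate Nash equilibrium can be found in $\PPAD$, with
$\varepsilon$ written in binary. As the classical problem is $\PPAD$-hard
\cite{DGP,CDT}, quantum and classical games are equally difficult at this
precision. Containment in $\PPAD$ was later extended to general concave games
\cite{PVZ}. Ickstadt, Theobald, Tsigaridas, and Varvitsiotis have studied the
structure of exact equilibria in non-interactive games, through spectrahedra,
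complementarity problems, and Lemke--Howson paths \cite{ITT,ITTV1,ITTV2}.

Classical theory has two further regimes, in each of which two-player games are
special. As far as we know, neither has been classified for quantum games.

\subsubsection*{Exact equilibria}

A classical two-player game with rational payoffs has a rational equilibrium,
and finding one is in $\PPAD$. With three players every equilibrium may be
irrational, and Etessami and Yannakakis \cite{EY} proved that the exact problem
is then complete for the class $\FIXP$. The distinction matters even to an
algorithm with finite output, because an $\varepsilon$-approximate equilibrium
can be far from every exact one. Getting close to an exact equilibrium is not
known to be possible in $\PPAD$.

Filos-Ratsikas, Hansen, H{\o}gh, and Hollender \cite{FHHH} placed concave games
in $\FIXP$, provided that the constraints and their subgradients are supplied
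in a form that an algebraic circuit can use. Quantum strategies are not
presented in this form, as their defining constraint is positive
semidefiniteness.

\subsubsection*{Equilibria with constant error}

For bounded payoffs and constant $\varepsilon$, the sampling method of Lipton,
Markakis, and Mehta \cite{LMM} solves classical two-player games in
quasi-polynomial time. This is essentially optimal under plausible hypotheses
\cite{BPR,Rubinstein,Golowich}. The method continues to work when a player
privately receives a random question. It breaks down when the two players
receive correlated questions, since a referee can then simulate a game on a
graph by sending out the endpoints of a random edge.

\subsection*{Our results and contributions}

Our main result (Theorem~\ref{thm:exact}) is that finding an exact Nash
equilibrium, in the full model of \cite{BW}, is $\FIXP$-complete. The hard
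instances have two players, no interaction, and a single qubit. Adding one
qubit to a bimatrix game therefore has the same computational effect as adding
a third player. It follows that finding a point near an exact equilibrium is
$\FIXP_a$-complete. The theorem of \cite{BW} thus cannot be upgraded to this
stronger kind of approximation unless $\FIXP_a=\PPAD$.

The proof in \cite{BW} uses a gain function built from projections that are
approximated by the ellipsoid method. We replace it with an exact algebraic
gain function: a resolvent whose regularization parameter is tied to the
player's own regret. The general technique of using circuit components that are
correct only at fixed points is taken from \cite{FHHH}.

Our second result (Theorem~\ref{thm:constant}) concerns games in which Bob just
sends a state, while Alice applies a channel to half of a fixed maximally
entangled state. Bob is asked nothing, so there are no correlated questions,
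and sampling gives a quasi-polynomial algorithm when the referee is classical.
For a quantum referee, we reduce weak equilibria of polymatrix games to
constant-error equilibria of these games. The reduction is unconditional. It
gives $\PPAD$-completeness when combined with the PCP theorem for $\PPAD$,
conjectured in \cite{BPR} and proved in a recent preprint \cite{OpenAI}. The
key point is that trace preservation bounds each of a large number of
amplitudes individually. This is similar in spirit to the way that restricting
amplitudes increases the power of unentangled proofs in the work of Jeronimo
and Wu \cite{JW}. We do not settle the constant-error problem for games with no
interaction at all.

\section{Technical preliminaries}

The three subsections below cover quantum strategies, the class $\FIXP$, and
weak equilibria of polymatrix games.

For operators, $\ip{A}{B}=\tr(A^{*}B)$, and $\norm{A}$, $\norm{A}_1$, and
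$\norm{A}_2$ are the spectral, trace, and Frobenius norms. We write
$\mathrm{D}(\mathcal V)$ for the set of density operators on $\mathcal V$. The
\emph{coordinates} of a Hermitian matrix are its diagonal entries together with
the real and imaginary parts of the entries above the diagonal. Matrices given
as input have rational coordinates.

\subsection{The quantum strategies framework}
\label{sec:strategies}

Suppose that in round $j=1,\ldots,r$ a player receives a register with space
$\mathcal X_j$ and returns one with space $\mathcal Y_j$. Let $\mathcal V$ be
the tensor product of all these spaces, and let
$d=\dim(\mathcal X_1\otimes\cdots\otimes\mathcal X_r)$. Let $\mathcal L$ be the
real vector space of Hermitian operators $Q$ on $\mathcal V$ for which there
are Hermitian operators $Q^{(r)}=Q,\,Q^{(r-1)},\ldots,Q^{(0)}$, the last being
a scalar, with
\[
  \tr_{\mathcal Y_j}\bigl(Q^{(j)}\bigr)=Q^{(j-1)}\otimes\I_{\mathcal X_j}
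  \qquad(j=1,\ldots,r).
\]
The Choi representations of the player's strategies are exactly the positive
semidefinite $Q\in\mathcal L$ with $Q^{(0)}=1$ \cite{GW,CDP}. Since
$\tr(Q)=d\,Q^{(0)}$, the set of strategies is
\begin{equation}
  \label{eq:strategies}
  \mathcal S=d\cdot\bigl(\mathcal L\cap\mathrm{D}(\mathcal V)\bigr).
\end{equation}
We need two facts about $\mathcal L$. It contains $\I$. Also, the orthogonal
projection $\Pi$ onto $\mathcal L^{\perp}$ acts on coordinates by a rational
matrix, which Gaussian elimination computes in polynomial time.

\subsection{FIXP and exact fixed points}

An \emph{algebraic circuit} has rational constants and gates
$+,-,\times,\div,\max,\min$. An instance of the basic fixed-point problem is a
rational polytope together with a circuit that maps the polytope into itself
and never divides by zero on it. The solutions are the fixed points.

A reduction between real-valued search problems maps instances in polynomial
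time. It recovers each coordinate of a solution as $ay_j+b$, where $y$ is any
solution of the new instance, and the index $j$ and the rationals $a,b$ are
computed in polynomial time from the original instance. The class $\FIXP$
consists of the problems that reduce in this way to the basic fixed-point
problem.

The \emph{strong approximation} version of a problem asks, given $\varepsilon$
in binary, for a rational point within $\varepsilon$ of a solution in every
coordinate. Strong approximation of fixed points defines the discrete class
$\FIXP_a$. The reductions just described also reduce strong approximation
problems to one another.

\begin{theorem}[Etessami and Yannakakis \cite{EY}]
\label{thm:EY}
Finding an exact Nash equilibrium of a classical three-player game with
rational payoffs is $\FIXP$-complete, and its strong approximation version is
$\FIXP_a$-complete. For each fixed $\varepsilon<1/2$, strong approximation is
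at least as hard as the square-root sum problem and PosSLP (deciding whether a
division-free arithmetic circuit computes a positive integer).
\end{theorem}

\subsection{Weak equilibria of polymatrix games}

A \emph{polymatrix game} will mean a game whose $n$ players are the vertices of
a graph of maximum degree three. Each player has two actions. Each edge carries
a $2\times2$ game with rational payoffs in $[0,1]$, and a player receives the
sum of the payoffs on the incident edges. A mixed strategy profile is an
\emph{$(\alpha,\beta)$-weak equilibrium} if at most $\beta n$ players can gain
more than $\alpha$ by deviating.

\begin{theorem}[PCP theorem for $\PPAD$ \cite{OpenAI,BPR}]
\label{thm:PCP}
There are constants $\alpha,\beta>0$ for which finding an
$(\alpha,\beta)$-weak equilibrium of a polymatrix game is $\PPAD$-hard.
\end{theorem}

The preprint \cite{OpenAI} proves the corresponding statement for generalized
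circuits, by a quasilinear reduction from the end-of-the-line problem. The
passage to polymatrix games is in the proof of Theorem~2 of \cite{BPR}. We use
\cite{OpenAI} only in the last sentence of Theorem~\ref{thm:constant} and in
the remark that ends Section~\ref{sec:constant}.

\section{Definitions of quantum games}

We use the model of \cite{BW}. Each player $k\in\{1,\ldots,m\}$ has objects
$\mathcal V_k,d_k,\mathcal L_k,\Pi_k,\mathcal S_k$ as in
Section~\ref{sec:strategies}. The referee is described by Hermitian operators
$H_1,\ldots,H_m$ on $\mathcal V_1\otimes\cdots\otimes\mathcal V_m$. When
strategies $Q_1,\ldots,Q_m$ are played, player $k$ has expected payoff
\[
  \ip{H_k}{Q_1\otimes\cdots\otimes Q_m}=\ip{\Xi_k(Q_{-k})}{Q_k}.
\]
Here $Q_{-k}$ is the tensor product of the other players' strategies, and
$\Xi_k$ is the Hermitian-preserving linear map defined by this identity. The
\emph{regret} of player $k$ is
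$\max_{Q\in\mathcal S_k}\ip{\Xi_k(Q_{-k})}{Q-Q_k}$. A tuple of strategies is an
\emph{$\varepsilon$-approximate Nash equilibrium} if every regret is at most
$\varepsilon$, and a \emph{Nash equilibrium} if every regret is zero.

\begin{trivlist}
\item \emph{Exact quantum Nash equilibrium}
\item
\begin{tabular}{@{}lp{5in}@{}}
  Input: & The dimensions of all registers, and the matrices $H_1,\ldots,H_m$.\\
  Output: & The coordinates of a Nash equilibrium $(Q_1,\ldots,Q_m)$.
\end{tabular}
\end{trivlist}

Our lower bounds use two special kinds of game between Alice and Bob.

In a \emph{one-qubit game}, each player sends one state to the referee and
receives nothing. Alice's space has the form $\complex^{a}\otimes\complex^2$.
The referee measures Bob's register and the first factor of Alice's register in
the standard basis. It measures the remaining qubit in the Pauli $X$ or $Z$
basis, chosen uniformly at random. The payoffs may depend arbitrarily on this
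choice and on the outcomes.

In a \emph{channel--state game}, the referee prepares registers
$(\reg X,\reg X')$ in the canonical maximally entangled state and sends
$\reg X$ to Alice. She applies a channel and returns its output $\reg Y$. Bob
receives nothing and sends a register $\reg Z$. The referee measures
$(\reg Y,\reg X',\reg Z)$ and awards payoffs in $[-1,1]$. If $\rho$ is the
normalized Choi state of Alice's channel and $\sigma$ is Bob's state, the
expected payoffs are the expectations in $\rho\otimes\sigma$ of two observables
of norm at most one.

We can now state our results.

\begin{theorem}
\label{thm:exact}
The exact quantum Nash equilibrium problem is $\FIXP$-complete. It remains
$\FIXP$-hard when restricted to one-qubit games.
\end{theorem}

\begin{cor}
\label{cor:strong}
Strong approximation of a quantum Nash equilibrium is $\FIXP_a$-complete, even
for one-qubit games. For those games it is at least as hard as the square-root
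sum problem and PosSLP already when $\varepsilon=1/100$.
\end{cor}

\begin{theorem}
\label{thm:constant}
For all constants $\alpha,\beta\in(0,1)$ there is a constant $\varepsilon>0$
such that finding an $(\alpha,\beta)$-weak equilibrium of an $n$-player
polymatrix game reduces in polynomial time to finding an
$\varepsilon$-approximate Nash equilibrium of a channel--state game whose
registers have dimension $O(n)$. Consequently, by Theorem~\ref{thm:PCP} and
\cite{BW}, the latter problem is $\PPAD$-complete for some constant
$\varepsilon>0$.
\end{theorem}

\section{Exact quantum Nash equilibria in FIXP}

This section proves the containment in Theorem~\ref{thm:exact}. There are three
obstacles. A circuit must recognize positive semidefinite matrices, it must
move a suboptimal density operator while fixing an optimal one, and it must
respect the linear constraints on interactive strategies. The first two
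subsections deal with these in turn, and the third assembles the circuit.

\subsection{The sign of the least eigenvalue}

For an $n\times n$ Hermitian matrix $X$, let $e_j(X)$ be the $j$-th elementary
symmetric polynomial in its eigenvalues, and put
\[
  \mu(X)=\min\{e_1(X),\ldots,e_n(X)\}.
\]

\begin{lemma}
\label{lem:sign}
The number $\mu(X)$ is positive, zero, or negative according as the least
eigenvalue of $X$ is positive, zero, or negative. Both $\mu(X)$ and the
adjugate $\adj(X)$ are computed by polynomial-time constructible algebraic
circuits that divide only by positive integers.
\end{lemma}

\begin{proof}
If $X$ is positive definite, then every $e_j(X)$ is positive. If $X$ is
positive semidefinite and singular, then every $e_j(X)$ is nonnegative and
$e_n(X)=0$. Finally, if $\mu(X)\geq0$, then
$\det(t\I+X)=t^n+\sum_j e_j(X)t^{n-j}$ is positive for all $t>0$, so $X$ has no
negative eigenvalue. This proves the first claim.

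For the second, use the Faddeev--LeVerrier recurrence
\[
  N_1=\I,\qquad e_j(X)=\tr(XN_j)/j,\qquad N_{j+1}=e_j(X)\I-XN_j,
\]
in which $N_n=\adj(X)$. Complex numbers are represented by pairs of reals.
\end{proof}

\subsection{An algebraic gain function}

For $n\times n$ Hermitian matrices $R$ and $S$, define
\begin{equation}
  \label{eq:gain}
  W(R,S)=\max\{0,-\mu(R)\}\,\I+\delta\adj(S+\delta\I),
  \qquad
  \delta=\frac{\max\{0,\ip{S}{R}\}}{n}.
\end{equation}
We will take $S=\lambda_{\max}(A)\I-A$ for a payoff operator $A$, so that
$\ip{S}{R}$ is the regret of $R$ among all density operators. For $\delta>0$,
the second term of \eqref{eq:gain} is proportional to a point on the central
path of this optimization problem. The value of $\delta$ is chosen so that this
point is strictly better than $R$.

\begin{lemma}
\label{lem:gain}
Let $R$ be Hermitian with unit trace, and let $S$ be positive semidefinite and
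singular. Then $W=W(R,S)$ is positive semidefinite. If $W=\tr(W)R$, then $R$ is
a density operator and $\ip{S}{R}=0$.
\end{lemma}

\begin{proof}
Both terms of \eqref{eq:gain} are positive semidefinite, and the second is
positive definite when $\delta>0$. If $W=0$, it follows that $\mu(R)\geq0$ and
$\delta=0$. Then $R\geq0$ by Lemma~\ref{lem:sign}, and $\ip{S}{R}$, being both
nonnegative and nonpositive, is zero.

Now suppose that $W\neq0$ and $W=\tr(W)R$. Then $R\geq0$, so the first term of
\eqref{eq:gain} vanishes. Hence $\delta>0$, and $R$ is proportional to
$(S+\delta\I)^{-1}$. Let $s_1,\ldots,s_n\geq0$ be the eigenvalues of $S$. One of
them is zero, so
\[
  n\delta=\ip{S}{R}
  =\frac{\sum_i s_i/(s_i+\delta)}{\sum_i 1/(s_i+\delta)}
  <\frac{n}{1/\delta}=n\delta .
\]
This case is therefore impossible.
\end{proof}

The linear constraints are imposed by an exact penalty, a standard device that
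also plays a role in \cite{FHHH}.

\begin{lemma}
\label{lem:penalty}
Let $\mathcal L$ be a subspace of the $n\times n$ Hermitian matrices that
contains $\I$, and let $\Pi$ be the orthogonal projection onto
$\mathcal L^\perp$. Let $A$ and $Y$ be Hermitian and let $K>2n\norm{A}$.
Suppose that $R$ maximizes $\ip{A-K\Pi(Y)}{\cdot}$ over
$\mathrm{D}(\complex^n)$, and that $\ip{Y}{\Pi(R)}\geq\norm{\Pi(R)}_2$. Then
$R\in\mathcal L$, and $R$ maximizes $\ip{A}{\cdot}$ over
$\mathcal L\cap\mathrm{D}(\complex^n)$.
\end{lemma}

\begin{proof}
Put $Z=\Pi(R)$ and $\zeta=\norm{Z}_2$. As $Z$ is orthogonal to $\I$, the matrix
$\zeta\I-Z$ is positive semidefinite with trace $n\zeta$. Therefore
\[
  R'=\frac{R-Z+\zeta\I}{1+n\zeta}\in\mathcal L\cap\mathrm{D}(\complex^n),
  \qquad
  \norm{R-R'}_1=\frac{\norm{n\zeta R-(\zeta\I-Z)}_1}{1+n\zeta}\leq2n\zeta .
\]
Comparing $R$ with $R'$, and using $\ip{\Pi(Y)}{R'}=0$, gives
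\[
  K\zeta\leq K\ip{Y}{Z}\leq\ip{A}{R-R'}\leq2n\norm{A}\zeta .
\]
Hence $\zeta=0$ and $R\in\mathcal L$. The functionals $\ip{A-K\Pi(Y)}{\cdot}$
and $\ip{A}{\cdot}$ agree on $\mathcal L$, which gives the last claim.
\end{proof}

\subsection{Nash equilibria as fixed points of a circuit}

Let $n_k=\dim(\mathcal V_k)$ and $n=n_1\cdots n_m$, and note that $n$ is at
most the input length. Let $M$ be $n$ times the sum of the absolute values of
the real and imaginary parts of all entries of $H_1,\ldots,H_m$. Set
\[
  K=2nM+1,\qquad L=M+2nK+1 .
\]
For each player $k$, the circuit has as variables two Hermitian matrices $X_k$
and $Y_k$ on $\mathcal V_k$, with all coordinates in $[-1,1]$, and a scalar
$t_k\in[-L,L]$. Its domain is thus a box.

Let $R_k$ be $X_k$ with its last diagonal entry changed so that $\tr(R_k)=1$.
The circuit computes
\[
  A_k=\Xi_k(R_{-k}),\qquad
  A'_k=A_k-K\Pi_k(Y_k),\qquad
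  S_k=t_k\I-A'_k,\qquad
  W_k=W(R_k,S_k).
\]
The entries of $R_k$ have modulus at most $n_k$, and $\norm{Y_k}_2\leq2n$. It
follows that $\norm{A_k}\leq M$ and $\norm{A'_k}<L$ throughout the box. Write
$\clip_c(x)=\max\{-c,\min\{c,x\}\}$, applied to a matrix one coordinate at a
time. The outputs of the circuit are
\begin{align}
  t_k&\mapsto\clip_L\bigl(t_k-\mu(S_k)\bigr),\label{eq:t}\\
  X_k&\mapsto\clip_1\biggl(\frac{R_k+W_k}{1+\max\{0,\tr(W_k)\}}\biggr),
     \label{eq:X}\\
  Y_k&\mapsto\clip_1\bigl(Y_k+\Pi_k(R_k)\bigr).\label{eq:Y}
\end{align}
The normalization in \eqref{eq:X} is the one from Nash's proof \cite{Nash},
which is also used in \cite{BW}. The circuit maps the box into itself, never
divides by zero, and can be constructed in polynomial time by
Lemma~\ref{lem:sign}.

Consider a fixed point and a player $k$, whose subscript we drop. Observe that
if $x=\clip_c(x+f)$, then $f>0$ forces $x=c$ and $f<0$ forces $x=-c$.

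If $t>\lambda_{\max}(A')$, then $\mu(S)>0$, and \eqref{eq:t} gives $t=-L$. If
$t<\lambda_{\max}(A')$, then $\mu(S)<0$, and \eqref{eq:t} gives $t=L$. Both
conclusions contradict $\norm{A'}<L$. Hence $t=\lambda_{\max}(A')$, so $S$ is
positive semidefinite and singular, and $W\geq0$ by Lemma~\ref{lem:gain}.

Next consider any coordinate other than the last diagonal entry. In that
coordinate, the argument of $\clip_1$ in \eqref{eq:X} is a convex combination
of a coordinate of $X$ and a coordinate of a density operator. It lies in
$[-1,1]$, so no clipping occurs, and $W$ agrees with $\tr(W)R$ in that
coordinate. These two matrices also have the same trace, so $W=\tr(W)R$. By
Lemma~\ref{lem:gain}, $R$ is a density operator with
$\ip{A'}{R}=\lambda_{\max}(A')$. Moreover, \eqref{eq:X} now reads
$X=\clip_1(R)=R$.

Finally, let $Z=\Pi(R)$. By \eqref{eq:Y}, whenever a coordinate $z_\nu$ of $Z$
is nonzero, the matching coordinate of $Y$ is its sign. Give diagonal
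coordinates the weight $c_\nu=1$ and the others the weight $c_\nu=2$. Then
\[
  \ip{Y}{Z}=\sum_\nu c_\nu\abs{z_\nu}
  \geq\Bigl(\sum_\nu c_\nu z_\nu^2\Bigr)^{1/2}=\norm{Z}_2 .
\]
Lemma~\ref{lem:penalty} applies. We conclude that, for every $k$, the matrix
$X_k$ lies in $\mathcal L_k\cap\mathrm{D}(\mathcal V_k)$ and maximizes
$\ip{\Xi_k(X_{-k})}{\cdot}$ over this set. By \eqref{eq:strategies},
$(d_1X_1,\ldots,d_mX_m)$ is a Nash equilibrium. Each of its coordinates is a
fixed multiple of one coordinate of the fixed point, so the problem is in
$\FIXP$.

\section{FIXP-hardness with two players and one qubit}

We complete the proof of Theorem~\ref{thm:exact} by reducing classical
three-player games to one-qubit games. Bob's distribution will encode the
strategies of all three players. Their payoffs are quadratic in that
distribution, and Alice's qubit does the squaring, because the entries of a
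real rank-one $2\times2$ block satisfy $uw=v^2$. As in classical reductions
\cite{DGP,CDT}, extra actions balance the weights of the gadgets. Here the
balance must be exact.

\subsection{Three-player games as complementarity problems}

Fix a three-player game, with payoffs rescaled to lie in $[0,1/400]$. Let $\xi$
be a vector with an entry $x_{k,a}$ for each action $a$ of each player $k$, and
an entry $t_k$ for each player. Let $J$ be its index set, and suppose that
$\xi\geq0$ and $\sum_j\xi_j\leq40$.

Let $U_{k,a}(x)$ be the usual bilinear expression for the expected payoff of
action $a$ in terms of the other two players' variables. Their two total
weights have product at most $400$, so $U_{k,a}(x)\in[0,1]$. Define polynomials
$g_j$ of degree at most two, indexed by $J$, by
\[
  g_{k,a}(\xi)=1+U_{k,a}(x)-t_k,\qquad g_k(\xi)=\sum_a x_{k,a}-1 .
\]

\begin{lemma}
\label{lem:complementarity}
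Let $\theta\geq0$, and suppose that $g_j(\xi)\leq\theta$ for all $j\in J$, with
equality whenever $\xi_j>0$. Then $\sum_j\xi_j\leq15$. If $\theta=0$, then $x$
is a Nash equilibrium of the three-player game.
\end{lemma}

\begin{proof}
If all the variables $x_{k,a}$ of player $k$ vanish, then $g_k=-1<\theta$, and
so $t_k=0$. Otherwise some $x_{k,a}$ is positive, and $t_k+\theta=1+U_{k,a}(x)$
is at most $2$. In that case $t_k\leq2$ and
$\sum_a x_{k,a}\leq1+\theta\leq3$. Each player therefore contributes at most
$5$ to $\sum_j\xi_j$.

If $\theta=0$, then $t_k\geq1+U_{k,a}(x)>0$, so $g_k=0$ and the variables
$x_{k,a}$ form a probability distribution. Moreover, $U_{k,a}(x)\leq t_k-1$ for
all $a$, with equality on the support of this distribution.
\end{proof}

\subsection{The one-qubit game}

Let $P$ be the collection of subsets of $J$ of size one or two. Put $N=\abs{P}$
and $\tau=1/(4N)$.

Bob's standard basis is indexed by the disjoint union of $J$, $P$, and an idle
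action $0$. Write $q_j$, $r_p$, and $q_0$ for the corresponding diagonal
entries of his state, and define
\[
  \xi=(40q_j)_{j\in J},\qquad \ell_p=\sum_{j\in p}q_j\in[0,1]\quad(p\in P).
\]
Because $2q_iq_j=\ell_{\{i,j\}}^2-\ell_{\{i\}}^2-\ell_{\{j\}}^2$ for $i\neq j$,
we can compute rational coefficients such that
\begin{equation}
  \label{eq:squares}
  g_j(\xi)=a_j+\sum_{p\in P}\bigl(b_{j,p}\ell_p+c_{j,p}\ell_p^2\bigr)
\end{equation}
holds identically.

Alice's space is $\complex^{P\cup\{0\}}\otimes\complex^2$. Write $\rho_p$ and
$\rho_0$ for the $2\times2$ diagonal blocks of her state, and put
\[
  u_p=\bra0\rho_p\ket0,\qquad v_p=\re\bra0\rho_p\ket1,\qquad
  w_p=\bra1\rho_p\ket1 .
\]
Her expected payoff is
\[
  \sum_{p\in P}\ip{B_p}{\rho_p},\qquad
  B_p=\begin{pmatrix}4Nr_p-2&\ell_p\\ \ell_p&-1\end{pmatrix}.
\]
Fix any $p_0\in P$. Bob's expected payoff is $0$ for the idle action,
$\tau-u_p$ for the action $p\in P$, and
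\[
  G_j=\delta\Bigl(a_ju_{p_0}+\sum_{p\in P}(b_{j,p}v_p+c_{j,p}w_p)\Bigr)
\]
for the action $j\in J$. Here
$\delta=\tau/\bigl(1+\max_j\bigl(\abs{a_j}+\sum_p(\abs{b_{j,p}}+\abs{c_{j,p}})\bigr)\bigr)$,
which ensures that $G_j<\tau$ for every state of Alice.

These payoffs define a one-qubit game. Indeed, once the two standard basis
outcomes are fixed, each payoff is the expectation of a real symmetric
$2\times2$ matrix $f_0\I+f_1X+f_2Z$. The referee pays $f_0\pm2f_1$ on the
outcome $\pm1$ of an $X$ measurement, and $f_0\pm2f_2$ on the outcome $\pm1$ of
a $Z$ measurement.

\begin{lemma}
\label{lem:qubit}
In every Nash equilibrium of this game, the numbers $x_{k,a}=40q_{k,a}$ form a
Nash equilibrium of the three-player game.
\end{lemma}

\begin{proof}
Let $\theta_A$ and $\theta_B$ be the two equilibrium payoffs. Both are
nonnegative, as each player can idle. Since Alice plays a best response, for
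every $p\in P$ we have
\[
  \theta_A\I-B_p\geq0,\qquad(\theta_A\I-B_p)\rho_p=0,
\]
and also $\theta_A\rho_0=0$.

Suppose that $\rho_p\neq0$. The second row of $\theta_A\I-B_p$ is
$(-\ell_p,\,1+\theta_A)$, so the kernel of this matrix is spanned by the vector
$(1,\,\ell_p/(1+\theta_A))$. Hence
\begin{equation}
  \label{eq:block}
  v_p=\frac{\ell_p}{1+\theta_A}u_p,\qquad
  w_p=\frac{\ell_p^2}{(1+\theta_A)^2}u_p\leq u_p .
\end{equation}
The first row gives $4Nr_p=2+\theta_A-\ell_p^2/(1+\theta_A)\geq1$. Bob
therefore plays $p$ with positive probability, which implies
\begin{equation}
  \label{eq:weight}
  u_p=\tau-\theta_B .
\end{equation}
It follows that $\tr(\rho_p)\leq2\tau$ for every $p\in P$, whether or not
$\rho_p$ vanishes. So $\tr(\rho_0)\geq1/2$, and hence $\theta_A=0$.

Now $B_p\leq0$, so $r_p\leq1/(2N)$ for every $p$, and $\sum_pr_p\leq1/2$. Thus
Bob plays some action outside $P$. All such actions pay less than $\tau$, so
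$\theta_B<\tau$. From $\tau-u_p\leq\theta_B$ we see that every block $\rho_p$
is nonzero. Equations \eqref{eq:block} and \eqref{eq:weight} therefore hold for
all $p\in P$. With $u=\tau-\theta_B>0$, they say that
\[
  (u_p,v_p,w_p)=u\cdot(1,\ell_p,\ell_p^2).
\]
By \eqref{eq:squares} we obtain $G_j=\delta u\,g_j(\xi)$ for all $j\in J$.

Since Bob plays a best response, the hypothesis of
Lemma~\ref{lem:complementarity} holds with $\theta=\theta_B/(\delta u)$. That
lemma gives $\sum_{j\in J}q_j\leq3/8$, so $q_0\geq1/8$. Hence $\theta_B=0$, and
the second part of the lemma finishes the proof.
\end{proof}

The game is constructed in polynomial time, and each $x_{k,a}$ is $40$ times a
coordinate of Bob's state. With Theorem~\ref{thm:EY} and the previous section,
this proves Theorem~\ref{thm:exact}. The same reductions prove
Corollary~\ref{cor:strong}, since an error of $1/100$ in Bob's state becomes an
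error of $2/5<1/2$ in $x$.

\section{Quantum Nash equilibria with constant error}
\label{sec:constant}

This section proves Theorem~\ref{thm:constant}. We will see that Alice's
channels project onto a product of complex unit discs, and that a bounded
observable can read all of the discs at once. The first subsection turns a
polymatrix game into an equilibrium problem on such a product. The second turns
that problem into a channel--state game. The third gives algorithms for
comparison.

Let $\disc$ be the closed unit disc in $\complex$. For vectors of any length
$N$, write $\ip{z}{h}_\av=\frac1N\sum_j\overline{z_j}h_j$, with associated norm
$\norm{\cdot}_\av$. For $z\in\disc^N$ and $h\in\complex^N$, define
\[
  \Reg(z;h)=\max_{z'\in\disc^N}\re\ip{z'-z}{h}_\av
  =\frac1N\sum_j\bigl(\abs{h_j}-\re(\overline{z_j}h_j)\bigr).
\]
Every term of the sum is nonnegative, and the Cauchy--Schwarz inequality gives
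\begin{equation}
  \label{eq:lipschitz}
  \abs{\Reg(z;h)-\Reg(z;h')}\leq2\norm{h-h'}_\av .
\end{equation}
We may assume that $\alpha$ and $\beta$ are rational. The constants we use are
\[
  \gamma=\frac{\alpha\beta}{8},\qquad\kappa=\frac{\gamma}{11},\qquad
  \eta=\frac{\kappa^5}{8},\qquad\lambda=\frac{\eta}{2},\qquad
  \varepsilon=\frac{\lambda^4}{3}.
\]

\subsection{From polymatrix games to products of discs}

Add isolated players to the given polymatrix game until the number of players,
which we again call $n$, is twice a square. This multiplies the number of
players by at most four. Label the actions $\pm1$, and describe a profile by
its vector of means $p\in[-1,1]^n$.

Up to terms that do not depend on $p_j$, player $j$ receives $2p_jg_j$, where
$g=Mp+b$ for a real matrix $M$ and a real vector $b$. Each row and column of
$M$ has at most three nonzero entries, each of absolute value at most $1/4$,
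and $\abs{b_j}\leq3/4$. In particular, $\norm{M}\leq1$. Player $j$ can gain
exactly $2(\abs{g_j}-p_jg_j)$ by deviating. By Markov's inequality, any $p$
with
\begin{equation}
  \label{eq:target}
  \Reg(p;Mp+b)\leq\gamma
\end{equation}
restricts to an $(\alpha,\beta)$-weak equilibrium of the original game.

Passing from intervals to discs could create spurious complex solutions. We
prevent this by giving each player a second disc, which extracts the real part
of the first. Let $N=2n$, a perfect square, and let $\mathbf 1$ be the all-ones
vector. For $z=(x,w)\in\complex^n\times\complex^n$, put
\[
  h'=\frac{M(w-\mathbf 1)}{i\kappa}+b,\qquad h''=\mathbf 1+i\kappa x,
\]
and define a matrix $T$ and a vector $c$ by $Tz+c=\frac\kappa4(h',h'')$. Then
$\norm{T}\leq1/4$ and $\norm{c}_\av\leq1/2$.

\begin{lemma}
\label{lem:discs}
If $z=(x,w)\in\disc^N$ and $\Reg(z;Tz+c)\leq\eta$, then $p=\re(x)$ satisfies
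\eqref{eq:target}.
\end{lemma}

\begin{proof}
Both $\Reg(x;h')$ and $\Reg(w;h'')$ are at most $8\eta/\kappa=\kappa^4$. Let
$\omega_j=h''_j/\abs{h''_j}$. As $\abs{h''_j}\geq1/2$ and $\abs{w_j}\leq1$,
\[
  \abs{w_j-\omega_j}^2\leq2-2\re(\overline{w_j}\omega_j)
  \leq4\bigl(\abs{h''_j}-\re(\overline{w_j}h''_j)\bigr).
\]
Hence $\norm{w-\omega}_\av\leq2\kappa^2$.

We have $\omega_j=e^{i\phi}$ for $\phi=\im\log(1+i\kappa x_j)$. The inequality
$\abs{\log(1+s)-s}\leq\abs{s}^2$, valid for $\abs{s}\leq1/2$, gives
$\abs{\phi-\kappa p_j}\leq\kappa^2$ and so $\abs{\phi}\leq3\kappa/2$. Together
with $\abs{e^{i\phi}-1-i\phi}\leq\phi^2/2$, this yields
$\abs{\omega_j-1-i\kappa p_j}\leq3\kappa^2$. Therefore
\[
  \Bigl\lVert\frac{w-\mathbf 1}{i\kappa}-p\Bigr\rVert_\av\leq5\kappa,
\]
and consequently $\norm{h'-g}_\av\leq5\kappa$ for $g=Mp+b$. The vector $g$ is
real, so \eqref{eq:lipschitz} gives
$\Reg(p;g)=\Reg(x;g)\leq\kappa^4+10\kappa\leq\gamma$.
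\end{proof}

\subsection{The channel--state game}

The registers $\reg X$, $\reg X'$, and $\reg Y$ each have the basis
$\ket{s,j}$, for $s\in\{0,1\}$ and $j\in\{1,\ldots,N\}$. Bob's register has the
basis $\ket0,\ldots,\ket N$. Define orthonormal vectors for the pair
$(\reg Y,\reg X')$ by
\[
  \ket{e_0}=\frac1{\sqrt N}\sum_{j=1}^N\ket{0,j}\ket{0,j},\qquad
  \ket{e_j}=\ket{1,j}\ket{1,j}\quad(1\leq j\leq N).
\]
To Alice's Choi state $\rho$ and Bob's state $\sigma$, associate the vectors
$z,y\in\complex^N$ with entries
\[
  z_j=2\sqrt N\,\bra{e_j}\rho\ket{e_0},\qquad
  y_j=\sqrt N\,\bra j\sigma\ket0 .
\]

\begin{lemma}
\label{lem:polydisc}
As Alice ranges over all channels, $z$ ranges over exactly the set $\disc^N$.
\end{lemma}

\begin{proof}
The reduced state of $\rho$ on $\reg X'$ is $\I/(2N)$. Hence
$\bra{e_0}\rho\ket{e_0}\leq1/2$ and $\bra{e_j}\rho\ket{e_j}\leq1/(2N)$ for
$j\geq1$. Positivity of $\rho$ then gives $\abs{z_j}\leq1$.

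Conversely, suppose that $\abs{z_j}=1$ for all $j$. The unitary that fixes each
$\ket{0,j}$ and multiplies $\ket{1,j}$ by $z_j$ has the pure Choi state
\[
  \frac1{\sqrt2}\ket{e_0}+\frac1{\sqrt{2N}}\sum_{j=1}^N z_j\ket{e_j},
\]
whose associated vector is $z$. Convex combinations of these channels give the
rest of $\disc^N$.
\end{proof}

For an $N\times N$ matrix $F$, define
\[
  K(F)=\sum_{j,l=1}^N F_{j,l}\ket{e_j}\bra{e_0}\otimes\ket0\bra l,
  \qquad
  C=\frac1{\sqrt N}\sum_{j=1}^N c_j\ket{e_j}\bra{e_0}\otimes\I .
\]
The operator $K(F)$ acts as $F$ from one orthonormal set of vectors to another,
so $\norm{K(F)}=\norm{F}$. Likewise $\norm{C}=\norm{c}_\av$. Direct calculation
gives
\[
  \tr\bigl(K(F)(\rho\otimes\sigma)\bigr)=\tfrac12\ip{z}{Fy}_\av,\qquad
  \tr\bigl(C(\rho\otimes\sigma)\bigr)=\tfrac12\ip{z}{c}_\av .
\]
Now set
\[
  A=K(T)+K(T)^*+\lambda(C+C^*),\qquad
  B=2\lambda\bigl(K(\I)+K(\I)^*\bigr)-\I\otimes\bigl(\I-\ket0\bra0\bigr).
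\]
These operators have rational coordinates because $N$ is a square, and they
satisfy $\norm{A}\leq1$ and $\norm{B}\leq2$. The referee performs the
four-outcome measurement with operators
\[
  \frac14\Bigl(\I+\frac{s_AA+s_BB}{3}\Bigr),\qquad s_A,s_B\in\{-1,1\},
\]
and pays $s_A$ to Alice and $s_B$ to Bob. The expected payoffs are one third of
\begin{equation}
  \label{eq:payoffs}
  \re\ip{z}{Ty+\lambda c}_\av
  \qquad\text{and}\qquad
  2\lambda\re\ip{z}{y}_\av-\bigl(1-\bra0\sigma\ket0\bigr),
\end{equation}
respectively.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Take an $\varepsilon$-approximate Nash equilibrium of this game. Neither player
can improve the corresponding quantity in \eqref{eq:payoffs} by more than
$3\varepsilon=\lambda^4$.

We first show that Bob copies Alice. Let $s=\lambda^2\norm{z}_\av^2$, which is
at most $\lambda^2$. Positivity of $\sigma$ gives
\[
  \norm{y}_\av^2=\sum_{j=1}^N\abs{\bra j\sigma\ket0}^2
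  \leq\sum_{j=1}^N\bra j\sigma\ket j=1-\bra0\sigma\ket0 .
\]
Bob's quantity in \eqref{eq:payoffs} is therefore at most
$s-\norm{y-\lambda z}_\av^2$. On the other hand, by sending the pure state
proportional to $\ket0+\lambda N^{-1/2}\sum_jz_j\ket j$, he would obtain
$s/(1+s)\geq s-\lambda^4$. Hence $\norm{y-\lambda z}_\av^2\leq2\lambda^4$, and
so $\norm{y/\lambda-z}_\av\leq2\lambda$.

By Lemma~\ref{lem:polydisc}, Alice's equilibrium condition says that
$\Reg(z;Ty/\lambda+c)\leq\lambda^3$. Using \eqref{eq:lipschitz} and
$\norm{T}\leq1/4$, we obtain
\[
  \Reg(z;Tz+c)\leq\lambda^3+\lambda\leq\eta .
\]
Lemma~\ref{lem:discs} now shows that the real parts of the first $n$ entries of
$z$ give an $(\alpha,\beta)$-weak equilibrium. All steps take polynomial time,
and the registers have dimension at most $2N=O(n)$. Containment in $\PPAD$ is
the main theorem of \cite{BW}.
\end{proof}

\subsection{Comparison with sampling algorithms}

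The next proposition is a routine adaptation of \cite{LMM}. We include it to
show that the hardness just established has no classical analogue.

\begin{prop}
\label{prop:sampling}
Fix $\varepsilon>0$. Given a channel--state game of input length $s$ in which
Bob's register has dimension $d$, an $\varepsilon$-approximate Nash equilibrium
can be found in time $s^{O(d)}$. If the referee begins by measuring Bob's
register in the standard basis, then time $s^{O(\log s)}$ suffices.
\end{prop}

\begin{proof}
Let $A(\sigma)$ be the observable that gives Alice's payoff, as a function of
her Choi state, when Bob plays $\sigma$. It has norm at most one and dimension
at most $s$. Take a Nash equilibrium $(\rho,\sigma)$, sample $k$ eigenvectors
of $\sigma$ independently with the eigenvalues as probabilities, and let
$\sigma'$ be their uniform mixture. Each sample is a best response to $\rho$.
The matrix Hoeffding inequality \cite[Theorem~1.3]{Tropp} gives
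\[
  \Pr\bigl(\norm{A(\sigma')-A(\sigma)}\geq t\bigr)\leq2s\exp(-kt^2/32).
\]
So for some $k=O(\log s)$ there is an outcome in which this norm is at most
$\varepsilon/16$.

Move each sample by at most $\varepsilon/8$ in trace norm, to a point of a
fixed rational net of pure states of size $2^{O(d)}$. Together with $\rho$, the
resulting mixture is an $(\varepsilon/2)$-approximate equilibrium. There are
$s^{O(d)}$ such mixtures, and we try them all. For each one, the larger of the
two regrets is a convex function of Alice's Choi state, and the ellipsoid
method \cite{GLS} minimizes it to within $\varepsilon/2$ in polynomial time.

If Bob's register is measured in the standard basis, we may take $\sigma$ to be
diagonal and the samples to be basis states. Only $d^k=s^{O(\log s)}$ mixtures
then need to be tried.
\end{proof}

The first bound is close to optimal. Suppose that the end-of-the-line problem
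requires time $2^{\widetilde\Omega(n)}$, as conjectured in \cite{BPR}. By the
quasilinear reduction of \cite{OpenAI} and Theorem~2 of \cite{BPR}, so does
finding weak equilibria of $n$-player polymatrix games. Our reduction has
$d=O(n)$ and polynomial size, so for small constant $\varepsilon$,
channel--state games require time $2^{\widetilde\Omega(d)}$.

\section{Discussion of directions for further research}

We end with four questions that our methods leave open.

\begin{enumerate}
\item
  What is the complexity of constant-error equilibria when both players only
  send states and the payoffs lie in $[-1,1]$? Lemma~\ref{lem:polydisc} depends
  on Alice's state having a fixed marginal, and we see no way to enforce this
  with bounded payoffs. The question appears related to the best separable
  state problem, for which subexponential algorithms are known \cite{JWX}.

\item
  Can constant-error hardness for channel--state games be proved without the
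  PCP theorem for $\PPAD$? Our reduction works for any real matrix $M$ of
  bounded norm, sparse or not, so a weaker starting point would suffice.

\item
  The constant in Theorem~\ref{thm:constant} is very small. For which values of
  $\varepsilon$ is the problem solvable in polynomial time?

\item
  The payoffs in our one-qubit games have unbounded rank as bilinear forms.
  Does $\FIXP$-hardness persist when the sum of the two payoff forms has
  bounded rank?
\end{enumerate}

\end{document}
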